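\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Rs}{\mathbb R_*}
\newcommand{\one}{\mathbf 1}

\title{A direct construction of self-similar profiles for coagulation equations with injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the results of Cristian, Ferreira, Franco and Vel\'azquez on self-similar profiles for a coagulation equation with non-local transport. The kernel behaves like $x^{\gamma+\lambda}y^{-\lambda}$ for $x\geq y$, with $\gamma+2\lambda\geq1$. For $\gamma>-1$ we obtain a profile from Brouwer's theorem and a single moment estimate, without solving any evolution problem. Exponential decay, the existence of a minimal cluster size and non-existence for $\gamma\leq-1$ follow from explicit test functions. We recover the original statements under the original hypotheses, except for the absence of a Dirac mass at the minimal size. We prove this last property under a Dini condition on the kernel, and we show by a counterexample that it is false for general continuous kernels.
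\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Aim of the paper}

This paper concerns the self-similar solutions of
\begin{equation}\label{eq:transport}
\partial_tf(t,x)+\frac{\partial_x\left(x^{\gamma+\lambda}f(t,x)\right)}{\int_0^\infty z^{\gamma+\lambda}f(t,z)\,\der z}=\mathbb K[f](t,x),
\end{equation}
where $f$ is a distribution of cluster sizes and $\mathbb K$ is Smoluchowski's operator,
\[
\mathbb K[f](x)=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,\der y-f(x)\int_0^\infty K(x,y)f(y)\,\der y .
\]
Throughout the paper the kernel $K$ is continuous on $(0,\infty)^2$, symmetric and homogeneous of degree $\gamma$. It satisfies
\begin{equation}\label{eq:kernel}
c_2P\leq K\leq c_1P,\qquad P(x,y):=x^{\gamma+\lambda}y^{-\lambda}+y^{\gamma+\lambda}x^{-\lambda},
\end{equation}
with $0<c_2\leq c_1<\infty$ and
\begin{equation}\label{eq:exponents}
\gamma<1,\qquad\gamma+\lambda<1,\qquad\gamma+2\lambda\geq1 .
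\end{equation}

Equation \eqref{eq:transport} comes from the problem $\partial_tf=\mathbb K[f]+\eta$, in which $\eta$ is a source of small clusters. That problem has stationary solutions only if $\gamma+2\lambda<1$ (cf.\ \cite{FLNV}), and the self-similar solutions of that regime were constructed in \cite{FFV}. For the exponents \eqref{eq:exponents}, Cristian, Ferreira, Franco and Vel\'azquez \cite{CFFV} derived \eqref{eq:transport} by formal asymptotics as the equation governing the large clusters. They then studied its solutions of the form
\[
f(t,x)=t^{-\frac{3+\gamma}{1-\gamma}}\,\Phi\big(x\,t^{-\frac2{1-\gamma}}\big).
\]
Their main theorem provides, for $\gamma>-1$, a profile $\Phi$ which vanishes below a minimal size $\rho$ and decays exponentially. They also excluded profiles for $\gamma\leq-1$, under an integrability condition if $\gamma+2\lambda=1$. A formal description of the long-time behavior for $\gamma\leq-1$ can be found in \cite{FFLNV}.

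The existence proof in \cite{CFFV}, which is the only one we know, follows the dynamical method of \cite{EMR}. A truncated evolution problem is solved along characteristics, and an invariant region is found by estimating three moments. The semigroup is shown to be weakly continuous by means of a dual equation. A fixed point is then extracted and the truncation is removed. The decay and the non-existence rely on an induction over moments and on an analysis of the mass flux near the origin.

Our aim is to replace these steps by a short stationary argument. We use the scaling of the equation to fix the minimal size, and we normalize the number of clusters instead of their mass. The non-local coefficient in \eqref{eq:transport} then disappears, and the only estimate needed for existence is one application of Jensen's inequality.

Some of the tools are borrowed. Approximating a profile by steady states of discrete systems is an idea of Fournier and Lauren\c cot \cite{FL05}, and Brouwer's theorem is applied to discrete coagulation with a source in \cite{FLNV}. The truncated exponential weight of Proposition \ref{prop:exp} comes from \cite{FL06} and is also used in \cite{CFFV}. Our non-existence proof is a weighted version of the argument in \cite{CFFV} that the number of clusters must decrease.

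There is one assertion of \cite{CFFV} which we do not recover as stated, because it is false. The profile is claimed there to be absolutely continuous for every kernel as above. We prove that it is absolutely continuous away from the single point $\rho$, and that it has no atom at $\rho$ if $K$ satisfies a Dini condition. We then exhibit a continuous kernel for which \emph{every} profile has an atom at $\rho$.

\subsection{Notation and plan of the paper}

We write $\Rs=(0,\infty)$. All measures are non-negative Radon measures unless stated otherwise, and $M_p(\mu)=\int x^p\,\der\mu$. The letters $c,C$ stand for positive constants whose values may vary. We set
\[
a:=\gamma+\lambda,\qquad\beta:=\frac2{1-\gamma},\qquad\nu:=\beta-1=\frac{1+\gamma}{1-\gamma},\qquad D\varphi(x,y):=\varphi(x+y)-\varphi(x)-\varphi(y).
\]
Assumptions \eqref{eq:kernel} and \eqref{eq:exponents} give
\begin{equation}\label{eq:basic}
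0<\lambda,\qquad1-\lambda\leq\frac\nu\beta\leq a<1,\qquad K(x,y)\leq2c_1x^{-\lambda}y^a\quad\text{for }x\leq y.
\end{equation}
In particular, $\gamma>-1$ implies $\nu>0$ and $0<a<1$. Notice also that $D\varphi\leq0$ whenever $\varphi(x)/x$ is non-increasing, or $\varphi$ is non-negative and non-increasing.

The results are stated in Section \ref{sec:results} and the proofs are outlined in Section \ref{sec:ideas}. Section \ref{sec:existence} contains the whole proof of the existence theorem. Section \ref{sec:non} treats non-existence and the properties of arbitrary profiles. The counterexample is given in Section \ref{sec:atom} and is not used elsewhere. Apart from elementary measure theory, we use only Brouwer's fixed point theorem and Prokhorov's compactness theorem.

\section{Setting and main results}\label{sec:results}

We adopt the notion of solution of \cite[Definition 3.1]{CFFV}.

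\begin{definition}\label{def:profile}
A self-similar profile is a measure $\Phi$ on $\Rs$ such that
\begin{equation}\label{eq:class}
0<M_a(\Phi)<\infty,\qquad\int_{(0,1)}x^{1-\lambda}\,\der\Phi<\infty,
\end{equation}
and such that, for all $\varphi\in C_c^1(\Rs)$,
\begin{equation}\label{eq:profile}
\int\left[\Big(\beta x-\frac{x^a}{M_a(\Phi)}\Big)\varphi'-\nu\varphi\right]\der\Phi=\frac12\iint K\,D\varphi\,\der\Phi\,\der\Phi .
\end{equation}
We associate with it the size $\rho=\rho(\Phi):=(\beta M_a(\Phi))^{-1/(1-a)}$.
\end{definition}

We say that $K$ satisfies the \emph{Dini condition} if there is a measurable $\omega\geq0$ such that
\begin{equation}\label{eq:dini}
K(1+t,y)\leq(1+\omega(t))K(1,y)\quad\text{for }0<t<1,\ y\geq1,\qquad\int_0^1\frac{\omega(t)}t\,\der t<\infty .
\end{equation}
This holds with $\omega(t)=Ct$ if $K$ is $C^1$ and $|x\partial_xK|\leq CK$. Examples are $K=P$ and the free molecular kernel $(x^{1/3}+y^{1/3})^2(x^{-1}+y^{-1})^{1/2}$.

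\begin{theorem}[Existence]\label{thm:existence}
If $\gamma>-1$, there exists a self-similar profile $\Phi$ with the following properties.
\begin{enumerate}
\item[(i)] $\Phi((0,\rho))=0$.
\item[(ii)] $\int e^{Lx}\,\der\Phi<\infty$ for some $L>0$.
\item[(iii)] $\Phi=m\delta_\rho+\phi(x)\,\der x$, where $m\geq0$ and $\limsup_{x\to\infty}e^{Lx}\phi(x)<\infty$.
\item[(iv)] If \eqref{eq:dini} holds, then $m=0$, so that $\Phi$ is absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{theorem}[Non-existence]\label{thm:non}
Let $\gamma\leq-1$. If $\gamma+2\lambda>1$, there is no self-similar profile. If $\gamma+2\lambda=1$, there is none satisfying
\begin{equation}\label{eq:extra}
\int_{(0,1]}x^{-\lambda}\,\der\Phi<\infty .
\end{equation}
\end{theorem}

\begin{theorem}[Properties of arbitrary profiles]\label{thm:all}
Let $\Phi$ be a self-similar profile. If $\gamma+2\lambda>1$, or if \eqref{eq:extra} holds, then $\Phi$ has the properties (i)--(iv).
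\end{theorem}

These three theorems correspond to Theorems 3.3, 3.5 and 6.1 of \cite{CFFV}, where $m=0$ is asserted without \eqref{eq:dini}. The next result shows that some such condition is needed.

\begin{theorem}[Dirac mass at the minimal size]\label{thm:atom}
There are exponents satisfying \eqref{eq:exponents} with $\gamma>-1$, and a continuous, symmetric, homogeneous kernel satisfying \eqref{eq:kernel}, for which every self-similar profile has $\Phi(\{\rho\})>0$.
\end{theorem}

\begin{remark}
In the proof of \cite[Proposition 5.14]{CFFV} an atom at $\rho$ is ruled out on the ground that it would produce an atom at $2\rho$ in the gain term. This is not a contradiction, since the latter atom is balanced in the equation by a jump of $\phi$ at $2\rho$.
\end{remark}

\section{Main ideas of the proofs}\label{sec:ideas}

After a dilation we may assume that $\rho=1$. Equation \eqref{eq:profile} then describes clusters which coagulate, multiply at rate $\nu$, and drift towards $x=1$ with the \emph{fixed} speed $w(x)=\beta(x-x^a)$. For $\nu>0$ we proceed as follows.
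\begin{enumerate}
\item We look for a solution $N\mu$, where $\mu$ is a probability measure on $[1,\infty)$. The number $N$ is chosen so that coagulation removes as many clusters as multiplication creates. On a finite grid, the equation for $\mu$ becomes a fixed point problem in a simplex.
\item The test function $x$ gives $M_1(\mu)\leq\beta M_a(\mu)\leq\beta M_1(\mu)^a$. This bounds $M_1(\mu)$ and allows us to remove the grid. The limit cannot vanish, since it is a probability measure.
\item A truncated exponential test function gives a quadratic inequality for an exponential moment. Integrating the equation once gives the density and its pointwise decay.
\end{enumerate}
For the other results we first show that $M_{-\lambda}<\infty$. If $\nu\leq0$, the test function $(1+x)^{\nu/\beta}$ then gives incompatible signs to the two sides of the equation. The test function $(1-x^{1-a})_+^k$ shows in the same way that there are no clusters in $(0,1)$.

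\section{Existence of a self-similar profile}\label{sec:existence}

\subsection{The reduced equation}

Let $w(x):=\beta(x-x^a)$. A \emph{reduced profile} is a measure $F$ on $\Rs$ which satisfies \eqref{eq:class} and
\begin{equation}\label{eq:reduced}
\int(w\varphi'-\nu\varphi)\,\der F=\frac12\iint K\,D\varphi\,\der F\,\der F\qquad\text{for all }\varphi\in C^1_c(\Rs).
\end{equation}
From now on $M_p$ stands for $M_p(F)$. For $r>0$ we define the dilation $F_r$ by $\int\varphi\,\der F_r=r^{-\gamma}\int\varphi(rx)\,F(\der x)$.

\begin{lemma}[Rescaling]\label{lem:scaling}
The self-similar profiles are exactly the measures $\Phi=F_r$, where $F$ is a reduced profile and $r=(\beta M_a(F))^{-1/(1-\gamma)}$. Moreover, $\rho(\Phi)=r$.
\end{lemma}

\begin{proof}
Dilations preserve \eqref{eq:class}. By the homogeneity of $K$, a measure $F$ solves \eqref{eq:reduced} if and only if $F_r$ solves the same equation with $\beta x-\beta r^{1-a}x^a$ in place of $w$. This is \eqref{eq:profile} when $\beta r^{1-a}M_a(F_r)=1$. The last condition can be written both as $r=\rho(F_r)$ and as $\beta r^{1-\gamma}M_a(F)=1$. Hence every reduced profile gives a profile, and every profile $\Phi$ arises from $F=\Phi_{1/\rho(\Phi)}$.
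\end{proof}

It is therefore enough to prove all the theorems for reduced profiles, with $1$ in place of $\rho$.

\begin{lemma}[Test functions]\label{lem:test}
Let $F$ be a reduced profile and $\varphi\in C^1(\Rs)$. Suppose that $q:=|\varphi|+x|\varphi'|$ belongs to $L^1(F)$. Then \eqref{eq:reduced} holds for $\varphi$ in each of the following cases:
\[
\text{(a)}\ \ q\leq Cx;\qquad\qquad\text{(b)}\ \ q\leq C\ \text{ and }\ M_{-\lambda}<\infty .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^1(\mathbb R)$ equal to $1$ near $0$, and let $\varphi_n(x)=\varphi(x)\chi(n^{-1}\log x)$. Then $|\varphi_n|+x|\varphi_n'|\leq Cq$, whence $|w\varphi_n'-\nu\varphi_n|\leq C(q+x^{a-1}q)$. We check that dominated convergence applies to \eqref{eq:reduced} for $\varphi_n$.

In case (a) we have $x^{a-1}q\leq Cx^a$ and $|D\varphi_n|\leq C\min\{x,y\}$. For $x\leq y$ this gives $K|D\varphi_n|\leq Cx^{1-\lambda}y^a$, and $M_{1-\lambda}<\infty$ by \eqref{eq:class} and \eqref{eq:basic}. In case (b) we have $M_{a-1}<\infty$ because $-\lambda\leq a-1\leq a$. Moreover, $|D\varphi_n|\leq C$ and $\iint K\,\der F\,\der F\leq2c_1M_aM_{-\lambda}$.
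\end{proof}

\subsection{Existence of a reduced profile}

\begin{proposition}\label{prop:existence}
If $\gamma>-1$, there exists a reduced profile with $F((0,1))=0$ and $M_1<\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a fixed point on a grid.} For $n\geq2$ let $I_n=\{i/n:\ i\in\mathbb N,\ n\leq i\leq n^2\}$. Given a probability measure $\mu$, let $\kappa(\mu)=\iint K\,\der\mu\,\der\mu$. If $\mu$ is carried by $I_n$, we define a signed measure $V(\mu)$ on $I_n$ by
\begin{align*}
\langle V(\mu),\varphi\rangle={}&\int\Big(nw(x)\big[\varphi(x-\tfrac1n)-\varphi(x)\big]+\nu\varphi(x)\Big)\der\mu\\
&+\frac\nu{\kappa(\mu)}\iint K(x,y)\big[\varphi(\min\{x+y,n\})-\varphi(x)-\varphi(y)\big]\der\mu\,\der\mu .
\end{align*}
No point outside $I_n$ contributes, because $w(1)=0$. Clearly $\langle V(\mu),1\rangle=0$. Since $\nu>0$, $w\geq0$ on $I_n$, and $K$ is bounded above and away from zero on $I_n^2$, we also have $V(\mu)\geq-C_n\mu$ with $C_n$ independent of $\mu$. Thus $\mu\mapsto\mu+V(\mu)/C_n$ is a continuous map of the simplex of probability measures on $I_n$ into itself. By Brouwer's theorem there is $\mu_n$ with $V(\mu_n)=0$.

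\medskip
\textbf{Step 2: the estimate.} The choice $\varphi(x)=x$ gives $0\leq\int(\nu x-w)\,\der\mu_n=\beta M_a(\mu_n)-M_1(\mu_n)$. As $0<a<1$, Jensen's inequality yields $M_a(\mu_n)\leq M_1(\mu_n)^a$. Therefore
\begin{equation}\label{eq:estimate}
M_1(\mu_n)\leq\beta^{1/(1-a)} .
\end{equation}

\textbf{Step 3: the limit.} By \eqref{eq:estimate} and Prokhorov's theorem, a subsequence of $\mu_n$ converges, against bounded continuous functions, to a probability measure $\mu$ on $[1,\infty)$ with $M_1(\mu)<\infty$. On $[1,\infty)^2$ we have $K\leq2c_1(x+y)^a$, so that
\[
\iint_{x+y>R}K\,\der\mu_n\,\der\mu_n\leq CR^{a-1}\qquad\text{uniformly in }n.
\]
Hence $\iint KG\,\der\mu_n\,\der\mu_n\to\iint KG\,\der\mu\,\der\mu$ for every bounded continuous $G$. In particular, $\kappa(\mu_n)\to\kappa(\mu)\in(0,\infty)$.

Let $\varphi\in C_c^1(\Rs)$. For large $n$ we have $\varphi(\min\{x+y,n\})=\varphi(x+y)$. Moreover, $nw(x)[\varphi(x-\frac1n)-\varphi(x)]\to-w\varphi'$ uniformly on $[1,\infty)$. Passing to the limit in $\langle V(\mu_n),\varphi\rangle=0$ we find
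\[
\int(w\varphi'-\nu\varphi)\,\der\mu=\frac\nu{\kappa(\mu)}\iint K\,D\varphi\,\der\mu\,\der\mu .
\]
It follows that $F=2\nu\mu/\kappa(\mu)$ is the required reduced profile.
\end{proof}

\subsection{Properties of the constructed profile}\label{sec:properties}

In this subsection $\gamma>-1$, and $F$ is any reduced profile with $F((0,1))=0$ and $M_1<\infty$. We denote by $Q=\frac12K\,F\otimes F$ the measure of collisions. Lemma \ref{lem:test} allows the test functions $1$ and $x$, which give
\begin{equation}\label{eq:balance}
Q([1,\infty)^2)=\nu M_0,\qquad M_1=\beta M_a .
\end{equation}

\begin{proposition}[Exponential bound]\label{prop:exp}
There is $s_0>0$ such that $\int xe^{s_0x}\,\der F\leq2M_1$.
\end{proposition}

\begin{proof}
For $s\geq0$ and $R>1$ let
\[
E(x)=e^{s\min\{x,R\}},\qquad\varphi(x)=\int_0^xE(t)\,\der t,\qquad Y(s)=\int xE\,\der F .
\]
Lemma \ref{lem:test}(a) applies to $\varphi$, and $\varphi\leq xE$. From $1-e^{-u}\leq u^{1-a}$ we get $E(y)-1\leq(sy)^{1-a}E(y)$. Since $E(y+t)\leq E(y)E(t)$,
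\[
D\varphi(x,y)=\int_0^x[E(y+t)-E(t)]\,\der t\leq(sy)^{1-a}E(y)\,xE(x).
\]
For $1\leq x\leq y$ we have $K\leq2c_1y^a$, and thus $KD\varphi\leq2c_1s^{1-a}\,xE(x)\,yE(y)$. By symmetry, the right-hand side of \eqref{eq:reduced} is at most $c_1s^{1-a}Y^2$. The left-hand side is at least
\[
\int(w-\nu x)E\,\der F=Y-\beta\int x^aE\,\der F\geq Y-\beta M_a-\beta s^{1-a}Y .
\]
Using \eqref{eq:balance} we arrive at
\[
Y\leq M_1+s^{1-a}(\beta Y+c_1Y^2).
\]
Choose $s_0>0$ with $s_0^{1-a}(2\beta+4c_1M_1)<1$. Then $Y(s)\neq2M_1$ for $0\leq s\leq s_0$. As $Y$ is continuous and $Y(0)=M_1$, we obtain $Y(s_0)<2M_1$. It remains to let $R\to\infty$.
\end{proof}

\begin{proposition}[Density and pointwise decay]\label{prop:density}
On $(1,\infty)$ the measure $F$ has the density $g/w$, where
\begin{equation}\label{eq:g}
g(z)=\nu F((z,\infty))+\iint\big[\one_{x+y>z}-\one_{x>z}-\one_{y>z}\big]\,\der Q .
\end{equation}
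Moreover, $0\leq g(z)\leq Ce^{-s_0z}$ for all $z>1$.
\end{proposition}

\begin{proof}
Let $\psi\in C_c((1,\infty))$, and use $\varphi(x)=\int\psi(z)\one_{x>z}\,\der z$ in \eqref{eq:reduced}. Fubini's theorem gives $\int w\psi\,\der F=\int\psi g\,\der z$, which is the first claim. As $g$ is right-continuous, $g\geq0$ everywhere. Finally, $g(z)\leq\nu F((z,\infty))+Q(\{x+y>z\})$ and $K\leq2c_1xy$ on $[1,\infty)^2$. The upper bound now follows from Proposition \ref{prop:exp} and Markov's inequality.
\end{proof}

It remains to examine the point $x=1$. Let $A(x)=\int K(x,y)\,F(\der y)$, which is continuous on $[1,\infty)$ by dominated convergence.

\begin{proposition}[Behavior at the minimal size]\label{prop:endpoint}
We have $A(1)\geq\nu$ and
\begin{equation}\label{eq:ode}
g(x)=g(z)\exp\left(-\int_x^z\frac{A(\xi)-\nu}{w(\xi)}\,\der\xi\right)>0\qquad\text{for }1<x<z<2 .
\end{equation}
If \eqref{eq:dini} holds, then $F(\{1\})=0$.
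\end{proposition}

\begin{proof}
Formula \eqref{eq:g} can be written as
\begin{equation}\label{eq:g2}
g(z)=\int_{(z,\infty)}(\nu-A)\,\der F+Q(\{x+y>z\}).
\end{equation}
The last term is non-increasing in $z$, and it is constant for $z<2$. Since $\der F=(g/w)\,\der z$ on $(1,\infty)$, the function $g(z)\exp\big(-\int_2^z(A-\nu)/w\big)$ is non-increasing on $(1,\infty)$ and constant on $(1,2)$. If the constant were zero, $F$ would be concentrated at $1$, which contradicts $M_1=\beta M_a>M_a$. This proves \eqref{eq:ode}.

By \eqref{eq:balance} we have $\int A\,\der F=2\nu M_0$, and \eqref{eq:g2} becomes
\[
g(z)=\int_{[1,z]}(A-\nu)\,\der F\qquad\text{for }1<z<2 .
\]
As $g>0$, this forces $A(1)\geq\nu$. It also shows that $g(1^+)=(A(1)-\nu)F(\{1\})$. This limit must vanish, because $g/w$ is integrable near $1$ and $1/w$ is not.

Suppose now that \eqref{eq:dini} holds and $F(\{1\})>0$. Then $A(1)=\nu$, whence $A(1+t)-\nu\leq\nu\omega(t)$. By convexity, $w(1+t)\geq\beta(1-a)t$. Thus \eqref{eq:ode} bounds $g$ away from zero near $1$, in contradiction with $g(1^+)=0$.
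\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $F$ from Proposition \ref{prop:existence} and $\Phi=F_r$ as in Lemma \ref{lem:scaling}. Property (i) holds because $\rho(\Phi)=r$. Properties (ii), (iii) and (iv), with $L=s_0/r$, are given by Propositions \ref{prop:exp}, \ref{prop:density} and \ref{prop:endpoint}, respectively.
\end{proof}

\section{Non-existence and properties of arbitrary profiles}\label{sec:non}

\subsection{Behavior near the origin}

\begin{lemma}\label{lem:negative}
Let $F$ be a reduced profile. If $\gamma+2\lambda>1$, or if $F$ satisfies \eqref{eq:extra}, then $M_{-\lambda}<\infty$.
\end{lemma}

\begin{proof}
Since $M_a<\infty$, we only have to prove \eqref{eq:extra} when $\gamma+2\lambda>1$. Choose $r\in(0,1)$ with $F([2r,\infty))>0$. Let $\psi\in C^1(\Rs)$ be non-increasing, equal to $1$ on $(0,r]$ and to $0$ on $[2r,\infty)$. Lemma \ref{lem:test}(a) applies to $\varphi(x)=x\psi(x)/(x+\varepsilon)$ for every $\varepsilon>0$. We have $D\varphi\leq0$ everywhere, and $D\varphi(x,y)=-\varphi(x)$ for $y\geq2r$. Therefore
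\[
\int(\nu\varphi-w\varphi')\,\der F=-\frac12\iint KD\varphi\,\der F\,\der F\geq c_*\int x^{-\lambda}\varphi\,\der F,\qquad c_*:=c_2\int_{[2r,\infty)}y^a\,\der F>0 .
\]
The last integral involving $\varphi$ is finite by \eqref{eq:class}.

On $(0,r]$ we have $0\leq\varphi'\leq\varphi/x$, so that $\nu\varphi-w\varphi'\leq(|\nu|+\beta)x^{a-1}\varphi$. As $a-1>-\lambda$, this is at most $\frac12c_*x^{-\lambda}\varphi$ on an interval $(0,r')$ which does not depend on $\varepsilon$. On $[r',2r]$ the function $\nu\varphi-w\varphi'$ is bounded uniformly in $\varepsilon$. Hence $\int x^{-\lambda}\varphi\,\der F\leq C$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proposition}[Support]\label{prop:support}
A reduced profile with $M_{-\lambda}<\infty$ satisfies $F((0,1))=0$.
\end{proposition}

\begin{proof}
Let $\varphi(x)=(1-x^{1-a})_+^k$, where $k\geq2$ and $\beta k(1-a)>\nu$. Since $F((0,1])\leq M_{-\lambda}$, Lemma \ref{lem:test}(b) applies. We have $w\varphi'=\beta k(1-a)\varphi$ and $D\varphi\leq0$. Thus \eqref{eq:reduced} gives $(\beta k(1-a)-\nu)\int\varphi\,\der F\leq0$.
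\end{proof}

\subsection{Proofs of Theorems \ref{thm:non} and \ref{thm:all}}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that such a profile exists, and let $F$ be the corresponding reduced profile. By Lemma \ref{lem:negative}, $M_{-\lambda}<\infty$. Let $\theta=\nu/\beta\leq0$ and $\varphi(x)=(1+x)^\theta$. Then $\varphi\leq\min\{1,x^\theta\}$ and $-\lambda\leq\theta\leq a$, so Lemma \ref{lem:test}(b) applies. However,
\[
w\varphi'-\nu\varphi=-\nu(1+x)^{\theta-1}(1+x^a)\geq0,\qquad D\varphi(x,y)\leq-\varphi(y)<0 .
\]
This contradicts \eqref{eq:reduced}, since $K>0$ and $F\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem \ref{thm:non} we have $\gamma>-1$. By Lemma \ref{lem:negative} and Proposition \ref{prop:support}, the reduced profile satisfies $F((0,1))=0$. In view of Section \ref{sec:properties}, it is enough to show that $M_1<\infty$.

Lemma \ref{lem:test}(a) applies to $\varphi(x)=x(1+x/R)^{a-1}$, for which
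\[
D\varphi\leq0,\qquad x\varphi'=\Big(a+\frac{(1-a)R}{R+x}\Big)\varphi,\qquad0\leq\varphi'\leq1 .
\]
Using $\beta a\geq\nu$ and \eqref{eq:reduced}, we obtain
\[
\beta(1-a)\int\frac R{R+x}\,\varphi\,\der F\leq\int(\beta x\varphi'-\nu\varphi)\,\der F\leq\beta\int x^a\varphi'\,\der F\leq\beta M_a .
\]
Letting $R\to\infty$ gives $(1-a)M_1\leq M_a$.
\end{proof}

\section{A kernel for which every profile has an atom}\label{sec:atom}

We take $a=\frac12$ and regard $\nu\in(0,\frac12]$ as a parameter. Thus $\gamma=\frac{\nu-1}{\nu+1}\in(-1,0)$, $\lambda=\frac12-\gamma$ and $\gamma+2\lambda>1$. For $u\geq0$ we set
\[
b(u)=\max\{2,\log(1/u)\}^{-1/2},\quad b(0)=0,\qquad h(u)=\big(1-10\,|u-\tfrac15|\big)_+ .
\]
The function $b$ is continuous, non-decreasing, concave and bounded by $1$. The function $h$ is Lipschitz and is positive exactly on $(0.1,0.3)$. For $\Lambda\geq1$ we define
\begin{equation}\label{eq:example}
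K(x,y)=P(x,y)\big[1+b(u)+\Lambda h(u)\big],\qquad u=|\log x-\log y| .
\end{equation}
This kernel is continuous, symmetric and homogeneous of degree $\gamma$, and $P\leq K\leq3\Lambda P$. The term $\Lambda h$ will make the flux $g$ towards $x=1$ small. The cusp $b$ will then prevent the density from carrying the clusters which lie near $x=1$.

\begin{proof}[Proof of Theorem \ref{thm:atom}]
Let $F$ be a reduced profile for \eqref{eq:example}, and write $N=M_0$. By the proof of Theorem \ref{thm:all}, the results of Section \ref{sec:properties} apply to $F$. Below, the constants do not depend on $\nu$, $\Lambda$ or $F$.

For $x\geq1$ we have $w\geq\frac\beta2(x-1)$, and hence $w-\nu(x-1)\geq\frac14(x-1)$. By \eqref{eq:balance}, $\int(w-\nu(x-1))\,\der F=\nu N$. Consequently,
\begin{equation}\label{eq:concentration}
F((z,\infty))\leq\frac{4\nu N}{z-1}\quad\text{for }z>1,\qquad M_a\leq M_1\leq3N .
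\end{equation}
In particular, $\int P(x,y)\,F(\der y)\leq CN$ for $1\leq x\leq2$, and the set of pairs on which $h$ vanishes has $Q$-measure at most $CN^2$. For $1<z<2$, formula \eqref{eq:g} reads
\begin{equation}\label{eq:g3}
g(z)=\nu F((z,\infty))+Q([1,z]^2)-Q((z,\infty)^2)\leq2\nu N .
\end{equation}
We set $z_0=e^{0.1}$ and note that $e^{0.4}<\frac32$.

\medskip
\textbf{Step 1: if $\nu$ is small, then $N>\nu^2$ for every $\Lambda\geq1$.} Suppose that $N\leq\nu^2$. Since $h$ vanishes for pairs in $[1,z_0]^2$, \eqref{eq:concentration} and \eqref{eq:g3} give
\begin{equation}\label{eq:small}
g(z_0)+Q((z_0,\infty)^2)\leq C\nu^2N .
\end{equation}
Let $\frac32\leq z<2$. A pair outside $[1,z]^2$ either lies in $(z_0,\infty)^2$, or has a ratio larger than $e^{0.3}$, in which case $h$ vanishes. The complement of $[1,z]^2$ therefore has $Q$-measure at most $C\nu^2N$. By \eqref{eq:balance} and \eqref{eq:g3},
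\[
g(z)\geq\nu N-C\nu^2N\geq\tfrac12\nu N\qquad\text{for }\tfrac32\leq z<2,
\]
if $\nu$ is small. So $F$ has density at least $c\nu N$ on $(\frac32,2)$. As $\log\frac43>0.1$, it follows that $Q((z_0,\infty)^2)\geq c\Lambda\nu^2N^2$. Comparing with \eqref{eq:small} we find $\Lambda N\leq C$, and thus $A\leq C$ on $[1,2]$. Now \eqref{eq:ode} gives $g(z_0)\geq cg(\frac32)\geq c\nu N$, which contradicts \eqref{eq:small} for small $\nu$.

\medskip
\textbf{Step 2: the flux near $x=1$ is small.} Let $0<r\leq0.1$ and $1<x\leq e^r$. We estimate from below the integral in \eqref{eq:ode} between $x$ and $\frac32$.

For small $\nu$, \eqref{eq:concentration} gives $F([1,z_0])\geq N/2$. For $y\in[1,z_0]$ the function $\xi\mapsto h(\log(\xi/y))$ is supported in $[z_0,\frac32]$, and its integral is at least $c$. Since $A\geq0$,
\begin{equation}\label{eq:outer}
\int_{e^r}^{3/2}\frac{A-\nu}w\,\der\xi\geq c_0\Lambda N-C_r,
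\end{equation}
where $c_0>0$ is independent of $r$, and $C_r$ depends only on $r$.

For $1<\xi\leq e^r$ write $\tau=\log\xi$, and let $B(\tau,u)=b(|\tau-u|)-b(u)$. We have $|P(\xi,y)-P(1,y)|\leq C\tau P(1,y)$. Using also that $\nu\leq A(1)$ and that $h$ is Lipschitz, we obtain
\[
A(\xi)-\nu\geq A(\xi)-A(1)\geq\int P(1,y)\,B(\tau,\log y)\,F(\der y)-C\Lambda N\tau .
\]
The negative part $B_-$ vanishes for $\tau\geq2u$, because $b$ is non-decreasing. For $\tau<2u$ it is at most $\tau/u$: this follows from concavity if $\tau\leq u$, and from $b\leq1$ otherwise. Hence $\int_0^\infty B_-(\tau,u)\,\der\tau/\tau\leq2$. Since $\der\xi/w$ is comparable to $\der\tau/\tau$, and $P(1,y)\geq1$, we deduce that
\begin{equation}\label{eq:inner}
\int_x^{e^r}\frac{A-\nu}w\,\der\xi\geq cJ(x)-C_0N-C_0r\Lambda N,\qquad J(x):=\int\!\int_{\log x}^rB_+(\tau,\log y)\,\frac{\der\tau}\tau\,F(\der y),
\end{equation}
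with $c$ and $C_0$ independent of $r$.

We now fix $r$ so that $C_0r\leq c_0/4$, and we assume that $\Lambda\geq4C_0/c_0$. Combining \eqref{eq:ode}, \eqref{eq:outer}, \eqref{eq:inner} and the bound $g(\frac32)\leq N$ from \eqref{eq:g3}, we get
\begin{equation}\label{eq:flux}
g(x)\leq CNe^{-c_0\Lambda N/2}e^{-cJ(x)}\leq\frac C\Lambda\,e^{-cJ(x)}\qquad\text{for }1<x\leq e^r .
\end{equation}

\textbf{Step 3: the density carries few clusters near $x=1$.} For $j\geq0$ let
\[
T_j=2^{j+2}\log(1/r),\qquad S_j=\{y:\ e^{-2T_j}<\log y\leq e^{-T_j}\},\qquad m_j=F(S_j).
\]
The sets $S_j$ form a partition of $(1,z_*]$, where $z_*=\exp(r^4)$. Note that $T_j>8$ and $e^{-T_j/4}\leq r$. If $y\in S_j$ and $e^{-T_j/2}\leq\tau\leq e^{-T_j/4}$, then $\tau-\log y\geq e^{-3T_j/4}$, and so
\[
B(\tau,\log y)\geq(3T_j/4)^{-1/2}-T_j^{-1/2}\geq cT_j^{-1/2}.
\]
This range of $\tau$ has measure $T_j/4$ with respect to $\der\tau/\tau$. Therefore $J\geq cm_j\sqrt{T_j}$ on $S_j$. Since $\int_{S_j}\der x/w\leq CT_j$, \eqref{eq:flux} yields
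\[
m_j=\int_{S_j}\frac gw\,\der x\leq\frac{CT_j}\Lambda\exp\big(-cm_j\sqrt{T_j}\big).
\]
With $e^t\geq t^4/24$ this becomes $m_j^5\leq C/(\Lambda T_j)$. Summing the resulting bounds for $m_j$, we obtain $F((1,z_*])\leq C\Lambda^{-1/5}$.

\medskip
\textbf{Step 4: conclusion.} The number $z_*$ does not depend on $\nu$. We fix $\nu$ so small that Steps 1 and 2 apply and that, by \eqref{eq:concentration}, $F([1,z_*])\geq N/2$. Then every reduced profile satisfies
\[
F(\{1\})\geq\tfrac12\nu^2-C\Lambda^{-1/5},
\]
and this is positive for large $\Lambda$. The theorem follows from Lemma \ref{lem:scaling}.
\end{proof}

\begin{remark}
The formal asymptotics in \cite{CFFV} assume in addition that $K(x,y)/(x^{-\lambda}y^a)\to1$ as $x/y\to0$. The kernel \eqref{eq:example} has this property after division by $1+2^{-1/2}$. This operation only multiplies the reduced profiles by a constant, so the counterexample persists.
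\end{remark}

\end{document}
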